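# Kinetic theory of quenched frustration in rewired simple networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of frustrated links in a network with frozen spins under Maslov–Sneppen rewiring, keeping the rule that rejects loops and multiple links. We prove that a nonlinear kinetic equation gives its evolution from every initial network with $L$ links and maximum degree $o(L)$. For regular networks of any density we solve the equation in closed form, and the solution is accurate at all times. We then prove an entropy production inequality for arbitrary degree sequences. It implies that frustration equilibrates within $L\,\mathrm{polylog}\,L$ attempts, even when the maximum degree is as large as $L/\mathrm{polylog}\,L$. An explicit family of networks needs at least a constant times $L\log L$ attempts.

## I. Introduction

Degree-preserving rewiring [1] is a standard way to build null models of biological and social networks. When nodes carry spins, a basic observable is the frustration, the number of links joining equal spins. One would like to know how it evolves and how long the algorithm must run before it settles. In practice a fixed number of attempts per link is used [2].

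Kožić, Giampaolo and Zlatić [3] treated this problem with a birth–death master equation and obtained an exponential relaxation law. Their transition rates are approximate, because they ignore rejected moves, and their support for the approximation is numerical. In dense networks, and in networks dominated by hubs, a finite fraction of the moves can be rejected. As we show, this can change the rate, the shape and the endpoint of the relaxation.

Rigorous deterministic limits are available in special settings. The theory of flip processes [4] gives them for local rules on dense graphs over bounded times. Kortchemski, Bušić and Massoulié [5] obtain a fluid limit and cutoff for switches on bipartite matchings with a fixed number of node types.

For the full distribution of the network, Robertson [6] proves mixing in $O(d_{\max}^2L\log L)$ steps when $L\ge Cd_{\max}^8$, following work on regular bipartite graphs [7]. For arbitrary degrees there are polynomial bounds: see [8] for bipartite graphs, and [9] for the recently announced bound $2N^8$ on $N$ nodes. The description of equilibrium by a maximum entropy matrix is known under various hypotheses [10–13], and we do not claim it as new.

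Our results concern the dynamics. We replace the master equation of [3] by a kinetic equation that is provably accurate for sparse, heavy-tailed and dense networks alike. We also prove a nearly linear bound on the relaxation time for degrees up to $L/\mathrm{polylog}\,L$. This bound concerns linear observables such as frustration, so it asks for less than total variation mixing, but it applies far beyond the range $d_{\max}\lesssim L^{1/8}$ of [6].

## II. Analytical results

Consider a simple graph with $N$ nodes, $L$ links, degrees $d_i\ge1$ and adjacency matrix $A$. Put $m=2L$. For fixed spins $s_i=\pm1$, the frustration and the conserved imbalance are

$$f=\frac L2+\frac14s^TAs,\qquad \Delta=\frac12\sum_id_is_i .$$

An attempt chooses two distinct links and one of their two rewirings uniformly. It is rejected unless it produces a different simple graph. Attempts occur at rate $(L-1)/2$, so each valid swap has rate $1/m$, and time $t$ corresponds to about $Lt/2$ attempts.

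Two parameters enter the bounds:

$$\varepsilon=\frac1{m^2}\sum_id_i^2\in\Big[\frac1m,\frac{d_{\max}}m\Big],\qquad \lambda=\log\frac{eN^2}m\in[1,\,1+\log m].$$

We write $J$ for the all-ones matrix, $\bar P=J-P$, $\circ$ for the entrywise product, and $w_{ij}=d_id_j/m$. The entrywise $\ell^1$, Frobenius and operator norms are $\|\cdot\|_1$, $\|\cdot\|_F$ and $\|\cdot\|$. The letters $C,c$ denote positive absolute constants.

### A. Kinetic equation for rewiring

Let $B=J-I-A$. An absent link $ij$ is created at rate $(ABA)_{ij}/m\le w_{ij}$. A present link is deleted at rate $(BAB)_{ij}/m\le1$. This suggests the equation

$$\dot P=Q(P):=\frac1m\Big[\bar P\circ(P\bar PP)-P\circ(\bar PP\bar P)\Big],\qquad P(0)=A(0).\tag{1}$$

It has the form of a Boltzmann equation for fermions [14], with rejection acting as exclusion. Expanding the products gives

$$Q(P)=w-\Gamma\circ P-\frac{P^3}m,\qquad \Gamma_{ij}=w_{ij}+1-v_i-v_j,\qquad v=\frac{Pd}m.\tag{2}$$

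Let $\mathcal P$ be the set of symmetric matrices with entries in $[0,1]$ and row sums $d_i$. Nonzero diagonals are allowed. The rows of $Q(P)$ sum to zero, because $\bar PP\bar PP$ and its transpose have the same diagonal. Moreover $Q$ points inward on the faces of the cube. Hence the solution exists for all times and stays in $\mathcal P$. There we have

$$\Gamma_{ij}\ge(w_{ij}-1)_+,\tag{3}$$

since $v_i\le1$ and $m\Gamma=P\bar PP+\bar PP\bar P$.

The exact drift of $A$ is $Q(A)+Z$, where $Z$ comes from replacing $B$ by $\bar A$. The entry $|Z_{ij}|$ is at most $(A^2)_{ij}/m$ on absent links, $(d_i+d_j)/m$ on present links, and $w_{ii}$ on the diagonal. Thus

$$\|Z\|_1\le4\varepsilon m,\qquad |Z_{ij}|\le1\quad(i\ne j).\tag{4}$$

### B. Stationary solution

Let $h$ be the binary entropy in natural units, and put

$$S(P)=\sum_{ij}h(P_{ij}),\qquad D(P)=-\sum_{ij}Q(P)_{ij}\log\frac{P_{ij}}{\bar P_{ij}}.$$

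Then $D$ is the rate of increase of $S$ under (1). Let $P^*$ be the unique maximizer of $S$ on $\mathcal P$. When its entries lie in $(0,1)$, they have the familiar form $x_ix_j/(1+x_ix_j)$ [10].

By Cauchy–Schwarz, the second derivative of $S$ along the segment from $P^*$ to $P\in\mathcal P$ is at most $-\|P-P^*\|_1^2/m$. Therefore

$$\|P-P^*\|_1^2\le2m\,[S(P^*)-S(P)].\tag{5}$$

Our first theorem says that small entropy production forces nearly maximal entropy, whatever the degrees are.

**Theorem 1.** *Let $p\in(0,1)^{N\times N}$ and $q\in[0,1]^{N\times N}$ be symmetric matrices with the same row sums, of total $m$. Then*

$$S(q)-S(p)\le Cm\lambda^2\big(D(p)/m\big)^{1/15}.$$

The row sums need not be integers. The proof is in Appendix A.

### C. Evolution of frustration

Define the predicted frustration $F(t)=L/2+s^TP(t)s/4$.

**Theorem 2.** *For every initial simple graph, all spins and all $t\ge0$,*

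$$\mathbb E|f(t)-F(t)|\le Ce^{Ct}\varepsilon^{1/4}L.$$

*Moreover,*

$$\mathbb E\max_s|f(t)-F(t)|\le Ce^{Ct}\big(\varepsilon^{1/4}+\sqrt{N/L}\big)L.$$

The proof is in Appendix B. The first error is $o(L)$ whenever $d_{\max}=o(L)$ and $t\le c\log(1/\varepsilon)$. If the mean degree also diverges, the second bound shows that over bounded times the ground state frustration $\min_sf$ follows $\min_sF$.

### D. Relaxation to the stationary state

Put $F_\infty=L/2+s^TP^*s/4$.

**Theorem 3.** *For every initial simple graph, all spins and all $t>0$,*

$$\mathbb E|f(t)-F_\infty|\le C\lambda L\Big[(\lambda^2/t)^{1/28}+(\varepsilon^{1/3}\log m)^{1/30}\Big].\tag{6}$$

*The same bound holds for $\mathbb E|\sum_{ij}\psi_{ij}(A(t)-P^*)_{ij}|$, for any fixed couplings $|\psi_{ij}|\le1$. It holds for $|F(t)-F_\infty|$ without the second term.*

The proof is in Appendix C. General couplings cover Potts spins and quenched interactions of both signs.

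If $d_{\max}\le L/(\log L)^{94}$, the second term contributes $o(L)$. For fixed $\gamma>0$ and large $L$, the expected error is then below $\gamma L$ at every time after

$$C\gamma^{-28}\lambda^{30}L\quad\text{attempts}.$$

This number is at most $L\,\mathrm{polylog}\,L$. It is $O(L)$ for every degree sequence whose density is bounded below. We have not optimized the exponents.

## III. Validation

All checks in this section are analytical.

### A. Recovery of the exponential law

In our time units, and up to an error $O(1)$, the mean found in [3] is

$$f_*+(f(0)-f_*)e^{-t},\qquad f_*=\frac L2+\frac{\Delta^2}{2L}.\tag{7}$$

Let $\mu(\gamma)$ be the fraction of link ends at nodes of degree above $\gamma\sqrt m$.

**Corollary 4.** *Suppose $L\to\infty$ and $\mu(\gamma)\to0$ for every $\gamma>0$. Then $F(t)$, and $f(t)$ in mean absolute error, are within $o(L)$ of (7), uniformly in $t\ge0$.*

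*Proof.* For $P\in\mathcal P$, Eq. (2) gives

$$\|Q(P)-(w-P)\|_1\le4\sum_{ij}w_{ij}P_{ij}\le4m\big(\gamma^2+2\mu(\gamma)\big).$$

Also $\varepsilon\le\gamma/\sqrt m+\mu(\gamma)$. Since $L/2+s^Tws/4=f_*$, the drift of $f$ is $f_*-f+o(L)$, uniformly in the state, and likewise for $F$. Integrate against $e^{-(t-t')}$. The martingale term has variance $O(L)$, because jumps are bounded and their total rate is at most $m/4$. ∎

This proves the law of [3] to leading order for the actual algorithm, in particular on the lattices simulated there.

### B. Regular networks

**Corollary 5.** *If $N\to\infty$ and $d_{\max}$ is at most a constant times the mean degree, then $\sup_{t\ge0}\mathbb E|f(t)-F(t)|=o(L)$.*

*Proof.* Pass to subsequences. If $m/N^2\to0$, then $d_{\max}=o(\sqrt m)$ and Corollary 4 applies. If $m/N^2$ is bounded below, then $\lambda=O(1)$ and $\varepsilon=O(1/N)$. Use Theorem 2 for $t\le T$ and Theorem 3 for $t\ge T$. Let $N\to\infty$ and then $T\to\infty$. ∎

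For a $d$-regular network of density $\rho=d/N$, we have $w_{ij}=v_i=\rho$. Writing $P=\rho J+M$ turns (2) into

$$\dot M=-(1-\rho)M-M^3/m.$$

The eigenvectors are therefore constant in time. Let $(a_k,\phi_k)$ be orthonormal eigenpairs of $A(0)$ on the orthogonal complement of the constant vector. Solving for each eigenvalue gives

$$F(t)=f_*+\frac14\sum_k\frac{(s\cdot\phi_k)^2\,a_k\,e^{-(1-\rho)t}}{\sqrt{1+\dfrac{a_k^2\,(1-e^{-2(1-\rho)t})}{2L(1-\rho)}}}.\tag{8}$$

By Corollary 5, this formula is accurate to $o(L)$ at all times, for every regular network and all spins.

For example, start from the unfrustrated complete bipartite graph with equal sides. Then (8) becomes

$$F(t)=\frac L2\Big(1-\frac1{\sqrt{2e^t-1}}\Big).$$

At $t=\log5$ this is $L/3$, whereas (7) gives $2L/5$.

### C. Slowly relaxing networks

**Proposition 6.** *There are arbitrarily large networks with $d_{\max}\le L^{1-c}$, and spins, for which $\mathbb Ef(t)-F_\infty\ge cL$ whenever $t\le c\log L$.*

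*Proof.* We use a composition of split graphs in the sense of [15]. For $b=1,\dots,n$, take node sets with $|U_b|=2^{n+b}$ and $|V_b|=2^{3n-b}$. Give half of each set spin $+1$ and half spin $-1$. Place links as follows:

- Make $\bigcup_bU_b$ a clique.
- Join $U_a$ completely to $V_b$ for $a<b$.
- In each block $U_b\times V_b$, join exactly the nodes of equal spin.

Then $L=\Theta(n16^n)$ and $d_{\max}\le N=O(8^n)$.

Set $x_i=n+1-b$ on $U_b$ and $x_i=-(n+1-b)$ on $V_b$. The sum $\sum_{i<j}A_{ij}(x_i+x_j)$ depends only on the degrees. Our graph attains its largest possible value, since it contains every pair with $x_i+x_j>0$ and none with $x_i+x_j<0$. So all graphs with these degrees agree outside the blocks.

Every valid swap therefore lies in a single block, and the total rate of valid swaps is at most $n(16^n)^2/m=O(L/n)$.

In the uniform stationary state each pair in a block is occupied with probability $1/2$, by symmetry. Hence $f(0)$ exceeds the stationary mean by $n16^n/4\ge cL$. That mean is $F_\infty+o(L)$ by Theorem 3. A swap changes $f$ by at most 2, which proves the claim. ∎

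No fixed number of attempts per link is thus sufficient for all networks, and the relaxation bound of Theorem 3 is optimal up to the power of the logarithm.

These networks also show that the endpoint of (7) can be wrong. With spin $+1$ on all $U_b$ and $-1$ on all $V_b$, the frustration is $O(L/\log L)$ at all times, although $f_*\ge L/2$.

## IV. Conclusion

Equation (1) describes quenched frustration under rewiring with rejections whenever $d_{\max}=o(L)$. It reduces to the law of [3] when hubs carry a negligible share of the links, and it has the explicit solution (8) for regular networks. For degrees up to $L/\mathrm{polylog}\,L$, the worst-case number of attempts needed to reach a small fixed accuracy lies between the orders $L\log L$ and $L(\log L)^{30}$.

The correct power of the logarithm remains open, as do the fluctuations around $F(t)$. For sparse networks dominated by hubs, our bounds do not cover the times between the range of Theorem 2 and that of Theorem 3.

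## Appendix

### A. Proof of Theorem 1

Write $\sigma(z)=1/(1+e^{-z})$, and let $\mathrm{KL}$ denote Bernoulli relative entropy summed over entries. If $r_{ij}=\sigma(X_i+y_j)$, then $S(p)+\mathrm{KL}(p\|r)$ depends on $p$ only through its row and column sums. Hence

$$S(q)-S(p)\le\mathrm{KL}(p\|r).\tag{A1}$$

We construct such an $r$ from a chain of reference columns ordered by degree.

**Step 1: pairs of columns.** Order the column sums as $d_1\le\dots\le d_N$. Put $\pi_j=d_j/m$ and $\nu_{jk}=\sum_ip_{ij}\bar p_{ik}$. For $j\le k$ define

$$\rho_{jk}=\frac{\nu_{jk}}{\nu_{kj}}\le\frac{d_j}{d_k},\qquad \delta_{jk}=\delta_{kj}=\frac1{d_j}\sum_i|p_{ij}\bar p_{ik}-\rho_{jk}p_{ik}\bar p_{ij}|.\tag{A2}$$

The inequality holds because $d_j-\nu_{jk}=d_k-\nu_{kj}\ge0$. Since $\rho_{jk}\le1$,

$$\sum_i(p_{ij}-p_{ik})_+\le d_j\delta_{jk}\qquad(j\le k).\tag{A3}$$

Consider the probability vectors $z^{jk}_i=p_{ij}\bar p_{ik}/\nu_{jk}$. We have $mQ(p)_{ij}=\sum_k\nu_{jk}\nu_{kj}(z^{kj}_i-z^{jk}_i)$. Symmetrizing in $j,k$ gives

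$$D(p)=\frac1{2m}\sum_{jk}\nu_{jk}\nu_{kj}\sum_i(z^{jk}_i-z^{kj}_i)\log\frac{z_i^{jk}}{z_i^{kj}}.$$

By Pinsker's inequality the inner sum is at least $\|z^{jk}-z^{kj}\|_1^2$. For $j\le k$ we have $d_j\delta_{jk}=\nu_{jk}\|z^{jk}-z^{kj}\|_1$. With (A2), this yields

$$\sum_{jk}\pi_j\pi_k\delta_{jk}^2\le2D/m.\tag{A4}$$

Let $K\ge4$ be an integer with $D/m\le K^{-14}$, and set $\ell=\log(K^7N^2/m)\le7\lambda\log K$. We shall prove

$$S(q)-S(p)\le Cm\ell^2/K.\tag{A5}$$

Taking the largest such $K$, or $K\to\infty$ if $D=0$, then proves the theorem. If no such $K$ exists, the bound $S(q)\le N^2h(m/N^2)\le m\lambda$ suffices.

**Step 2: reference columns.** Lay the columns in order on $[0,1]$ as intervals of length $\pi_j$. For $b=1,\dots,K-1$, let $k_b$ be the column containing an independent uniform point of $[b/K,(b+1)/K]$. Put $\delta_j^*=\sum_b\delta_{jk_b}$. By (A4) and averaging, some choice satisfies

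$$\sum_b\delta_{k_bk_{b+1}}+\sum_j\pi_j\delta_j^*\le(K^2+K)\sqrt2\,K^{-7}\le3K^{-5}.\tag{A6}$$

Fix this choice. The remaining columns lie in $K$ gaps, each of $\pi$-mass at most $2/K$. Gap $b$ follows $k_b$, and gap $0$ precedes $k_1$.

The sums $c_b=d_{k_b}$ are nondecreasing and lie in $[m/(KN),N]$. Define

$$\rho_b=\max(\rho_{k_bk_{b+1}},e^{-\ell})\le c_b/c_{b+1},\qquad Y_1=0,\qquad Y_{b+1}=Y_b-\log\rho_b.$$

In a given row $i$, abbreviate $p_b=p_{ik_b}$ and $e_b=|p_b\bar p_{b+1}-\rho_bp_{b+1}\bar p_b|\le1$. Let $\eta_b=c_b^{-1}\sum_ie_b$. Then $\eta_b\le\delta_{k_bk_{b+1}}+K^{-6}$, so $\sum_b\eta_b\le4K^{-5}$.

**Step 3: fitting the references.** We claim that there are $X_i\in[-Y_{K-1}-\ell,\ell]$ such that $r_{ib}=\sigma(X_i+Y_b)$ satisfies, for $1\le b\le K-1$,

$$\sum_i|p_{ik_b}-r_{ib}|\le CK^{-2}c_b,\tag{A7}$$

$$p_{ik_b}>1/2\ \Longrightarrow\ X_i+Y_b\ge-\ell.\tag{A8}$$

Fix a row. Let $\alpha_b=p_b/\bar p_b$ and $\beta_b=1/\alpha_b$, and use primes for the same quantities formed from $r$. Then $\alpha'_b=\rho_b\alpha'_{b+1}$. Let $a\in\{0,\dots,K-1\}$ be maximal with $p_1,\dots,p_a\le1/2$.

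If $a=0$, choose $X_i$ so that $r_{i1}=p_1$. If $a=K-1$, choose it so that $r_{i,K-1}=p_{K-1}$. In both cases set $\tau_i=0$.

Otherwise $|\alpha_a\beta_{a+1}-\rho_a|\le4e_a$. Set $\tau_i=2\sqrt{e_a/(c_ac_{a+1})}$. Consider nonnegative numbers $\alpha',\beta'$ with

$$|\alpha'-\alpha_a|\le\tau_ic_a,\qquad|\beta'-\beta_{a+1}|\le\tau_ic_{a+1}.$$

Their product takes every value from $(\alpha_a\beta_{a+1}-4e_a)_+$ to $\alpha_a\beta_{a+1}+4e_a$, including $\rho_a$. Choose a pair with product $\rho_a$ as $(\alpha'_a,\beta'_{a+1})$. This defines $X_i$.

In all cases we have

$$\frac{|p_b-r_{ib}|}{c_b}\le\tau_i+16\sum_{b'}\frac{e_{b'}}{c_{b'}}.\tag{A9}$$

To see this, note that $|p_b-r_{ib}|$ is at most both $|\alpha_b-\alpha_b'|$ and $|\beta_b-\beta_b'|$. There are three cases.

- If $b\le a$, iterate $|\alpha_{b'}-\rho_{b'}\alpha_{b'+1}|\le4e_{b'}$ downward from $a$, using $\rho_{b'}\le c_{b'}/c_{b'+1}$.
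- If $b>a$ and $\sum_{a<b'<b}e_{b'}\ge1/4$, then (A9) follows from $|p_b-r_{ib}|\le1$.
- Otherwise, $p_{b'}-p_{b'+1}\le e_{b'}$ gives $p_{a+1},\dots,p_b\ge1/4$. Iterate $|\beta_{b'+1}-\rho_{b'}\beta_{b'}|\le16e_{b'}$ upward from $a+1$.

At most $2c_{a+1}$ rows have a given index $a\le K-2$. Cauchy–Schwarz gives $\sum_i\tau_i\le\sum_a2\sqrt{2\eta_a}\le CK^{-2}$. Summing (A9) over rows proves (A7).

If $p_b>1/2$, then $b>a$ and $\beta'_b\le\beta'_{a+1}\le1+2e^{\ell/2}\le e^\ell$. This is (A8).

Finally, clip $X_i$ to the stated interval. This preserves (A8) and changes each $r_{ib}$ by at most $e^{-\ell}$. It also preserves (A7), since $Ne^{-\ell}\le K^{-6}c_b$.

**Step 4: the other columns.** Set $Y_0=-2\ell$, so that $r_{i0}=\sigma(X_i+Y_0)\le e^{-\ell}$. Use $y_j=Y_b$ for column $k_b$ and for every column in gap $b$. For a repeated reference column, use any one of its indices. Always $|X_i+Y_b|\le(K+1)\ell$. Convexity in $x\in[0,1]$ gives

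$$\mathrm{KL}(x\|\sigma(z))\le(2+|z|)\,|x-\sigma(z)|.\tag{A10}$$

By (A7), the reference columns contribute at most $Cm\ell/K$ to (A1).

Let $g_b=\log(c_{b+1}/c_b)$ for $1\le b\le K-2$, and $g_0=g_{K-1}=1$. Then $\sum_bg_b\le\ell+2$. For $j$ in gap $b$, put

$$\omega_j=(K^{-2}+\delta_j^*)d_j+Ne^{-\ell}.$$

We bound $\sum_i|p_{ij}-r_{ib}|$ over three sets of rows.

*Rows with $|X_i+Y_b|\le3\ell$.* For $b\ge1$, Eqs. (A3) and (A7) bound the sum by $d_j-c_b+C\omega_j\le g_bd_j+C\omega_j$. The last bound is immediate for $b=0$.

*Rows with $X_i+Y_b>3\ell$.* Here $b\ge1$ and $|p_{ij}-r_{ib}|\le(r_{ib}-p_{ij})_++e^{-\ell}$. By (A3) and (A7), the sum is at most $C\omega_j$.

*Rows with $X_i+Y_b<-3\ell$.* Here $b\le K-2$ and $X_i+Y_{b+1}<-\ell$. Thus $r_{i,b+1}\le e^{-\ell}$, and $p_{ik_{b+1}}\le1/2$ by (A8). Summing over these rows, (A2) and (A7) give

$$\sum p_{ij}\le\frac{2d_j}{c_{b+1}}\sum p_{ik_{b+1}}+2d_j\delta_j^*\le C\omega_j.$$

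Also $\sum r_{ib}\le Ne^{-\ell}$ over these rows.

By (A10), column $j$ therefore contributes at most $C\ell g_bd_j+CK\ell\omega_j$ to (A1). Sum over $j$, using (A6), the gap masses and $N^2e^{-\ell}=mK^{-7}$. The result is (A5). ∎

### B. Proof of Theorem 2

Put $V=A-P$ and $u=Vd/m$, and let $\mathcal M$ be the martingale part of $A$. By (2),

$$dV=(-\Gamma\circ V+G+Z)\,dt+d\mathcal M,\qquad G_{ij}=A_{ij}(u_i+u_j)-\frac{(A^3-P^3)_{ij}}m,\tag{B1}$$

where $\Gamma=\Gamma(P(t))$ is deterministic. Define $\|V\|_*=\|V\|+\|\sqrt w\circ V\|$, with an entrywise square root. We have

$$\sum_id_iu_i^2\le\|\sqrt w\circ V\|^2,\qquad A^3-P^3=AVA+VPA+PPV.\tag{B2}$$

Since $\|A\|_F,\|P\|_F\le\sqrt m$, it follows that $\|G\|_F\le3\|V\|_*$.

Split $V=W+R$, where

$$W_{ij}(t)=\int_0^t\exp\Big(-\int_{t'}^t\Gamma_{ij}\Big)\,d\mathcal M_{ij}(t').$$

**Step 1: the noise.** Fix $t$, and let $g$ be $J$ or $\sqrt w$. Stop the last stochastic integral at time $\tau\le t$, keeping $t$ in the exponent, and multiply entrywise by $g$. This gives a symmetric matrix martingale $T_\tau$ with $T_t=g\circ W(t)$.

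Each jump $\Xi$ is supported on a 4-cycle. By (3), $|\Xi_{ij}|\le g_{ij}e^{-(w_{ij}-1)_+(t-\tau)}$. Each row has at most two nonzero entries, so

$$\Xi^2\preceq2\,\mathrm{diag}\Big(\sum_j\Xi_{ij}^2\Big),\qquad \mathrm{tr}\,\Xi^4\le8\sum_{ij}\Xi_{ij}^4.$$

Pair $ij$ flips at rate at most $w_{ij}+A_{ij}$. For $g=J$ we use $\sum_j(w_{ij}+A_{ij})=2d_i$. For $g=\sqrt w$ we use

$$\int_0^t(w_{ij}+1)e^{-2(w_{ij}-1)_+(t-\tau)}d\tau\le3(1+t).$$

In both cases the rate-weighted sum of $\Xi^2$ is bounded by a deterministic diagonal matrix with time integral at most $C(1+t)\,\mathrm{diag}(d)$. The time integral of the rate-weighted sum of $\mathrm{tr}\,\Xi^4$ is at most $C(1+t)(m+\varepsilon^2m^2)\le C(1+t)\varepsilon m^2$.

Cauchy–Schwarz for traces gives

$$\mathrm{tr}(T+\Xi)^4-\mathrm{tr}\,T^4-4\,\mathrm{tr}\,T^3\Xi\le8\,\mathrm{tr}\,T^2\Xi^2+3\,\mathrm{tr}\,\Xi^4.$$

Also $\mathbb ET_\tau^2\preceq\mathbb ET_t^2$ and $\sum_id_i^2=\varepsilon m^2$. By Dynkin's formula, $z=\mathbb E\,\mathrm{tr}\,T_t^4$ therefore obeys

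$$z\le C(1+t)\big(\sqrt{z\varepsilon m^2}+\varepsilon m^2\big).$$

Hence $z\le C(1+t)^2\varepsilon m^2$, and $\mathbb E\|W(t)\|_*^2\le C(1+t)m\sqrt\varepsilon$.

**Step 2: the remainder.** We have $\dot R=-\Gamma\circ R+G+Z$ and $R(0)=0$. Let $\mathcal E=\sum_{i\ne j}(1+w_{ij})R_{ij}^2$. From $\Gamma_{ij}\ge(1+w_{ij})-2$ and (4),

$$\dot{\mathcal E}\le4\mathcal E+\sum_{i\ne j}(G+Z)_{ij}^2\le4\mathcal E+18\|V\|_*^2+8\varepsilon m.$$

On the diagonal, $|R_{ii}|=P_{ii}\le\min(1,w_{ii}t)$. Therefore $\|R\|_*^2\le2\mathcal E+2(1+t)\varepsilon m$. Step 1 and Grönwall's inequality give

$$\mathbb E\|V(t)\|_*^2\le Ce^{Ct}m\sqrt\varepsilon.\tag{B3}$$

**Step 3: the frustration.** Let $U(t)=\sup\mathbb E|x^TV(t)y|$, over deterministic $x,y\in[-1,1]^N$. Test (B1) against $x,y$. The terms are bounded as follows.

- We have $|x^T(w\circ V)y|\le\sqrt m\|V\|_*$, pathwise and for all $x,y\in[-1,1]^N$.
- The same bound holds for $|x^TAVAy|/m$, since $|(Ax)_i|,|(Ay)_i|\le d_i$.
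- The other three parts of $\Gamma\circ V$ contribute at most $3U$ in expectation, since $v$ is deterministic.
- The terms containing $u$ contribute at most $2\sum_id_i|u_i|\le2\sqrt m\|V\|_*$.
- We have $|x^TVPAy|/m\le\sum_l(d_l/m)|x^TVP_{\cdot l}|$, whose expectation is at most $U$. The term $PPV$ is bounded in the same way.
- The term $Z$ contributes at most $4\varepsilon m$.

The martingale $x^T\mathcal My$ has jumps at most 8, at total rate at most $m/4$. Thus

$$U(t)\le C\sqrt{mt}+C\int_0^t\big(U+\sqrt m\,\mathbb E\|V\|_*+\varepsilon m\big)dt'.$$

By (B3) and Grönwall's inequality, $U(t)\le Ce^{Ct}m\varepsilon^{1/4}$. Taking $x=y=s$ proves the first claim.

For the second claim, repeat Step 3 with the maximum inside the expectation. Only the martingale estimate changes. For $|\beta|\le1$, the jump and rate bounds give $\mathbb Ee^{\beta x^T\mathcal My}\le e^{C\beta^2mt}$. Sum over the $4^N$ pairs of sign vectors and take $\beta=\sqrt{N/m}$. This gives $\mathbb E\max|x^T\mathcal My|\le C(1+t)\sqrt{Nm}$. ∎

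### C. Proof of Theorem 3

The factor $e^{Ct}$ prevents the use of Theorem 2 at the times needed here. We instead construct an approximate Lyapunov function for the random process itself: the entropy of a sparse, noisy sample of its pairs. Decorrelation by random observations is the pinning idea of [16,17]. Entropies of small marginals are used to study mean-field dynamics in [18].

**Step 1: observations.** Put $\xi=m^{-6}$ and $\theta_0=\varepsilon^{1/3}$. Read each unordered pair $e$ of distinct nodes an independent Poisson$(\theta)$ number of times. Each reading reports $A_e(t)$, with an independent error of probability $\xi$.

Let $\mathcal O$ be the locations and the reported bits. Let $H(t,\theta)$ be the entropy of the bits given the locations. Define

$$p=\mathbb E[A(t)\mid\mathcal O]\in\mathcal P,\qquad\tilde p=\xi J+(1-2\xi)p.$$

A further reading of $e$ reports 1 with conditional probability $\tilde p_e$. A tilde denotes the same map on other matrices. Brackets $\langle\cdot\rangle$ denote expectation together with a uniform average over $\theta\in[\theta_0,2\theta_0]$.

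Increasing $\theta$ adds readings of each pair at unit rate. So $\partial_\theta H=\sum_e\mathbb Eh(\tilde p_e)$, which is nonincreasing in $\theta$. Since $H(t,0)=0$,

$$2H/\theta+Nh(\xi)\ge\mathbb ES(\tilde p).$$

Define

$$\Phi(t)=\frac1m\big\langle S(P^*)-Nh(\xi)-2H(t,\theta)/\theta\big\rangle.$$

Apply Theorem 1 to $\tilde p$ and $\tilde P^*$. Their total lies between $m/2$ and $2m$, which affects only the constants. Since $S(P^*)\le S(\tilde P^*)$, Jensen's inequality gives

$$\Phi\le C\lambda^2\langle D(\tilde p)/m\rangle^{1/15}.\tag{C1}$$

**Step 2: closure.** All covariances below are conditional on $\mathcal O$. For any function $\varphi$ of the graph, adding one reading gives

$$-\partial_\theta\,\mathbb E\,\mathrm{Var}(\varphi\mid\mathcal O)=(1-2\xi)^2\sum_e\mathbb E\,\frac{\mathrm{Cov}(A_e,\varphi)^2}{\tilde p_e(1-\tilde p_e)}.$$

Integrate over $\theta$ and apply Cauchy–Schwarz, using $\sum_j\tilde p_{ij}\le2d_i$. This yields

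$$\Big\langle\sum_j|\mathrm{Cov}(A_{ij},\varphi)|\Big\rangle\le C\sqrt{d_i\,\mathbb E\varphi^2/\theta_0}.\tag{C2}$$

The nonlinear terms of $mQ(A)_{ij}$ in (2) are $A_{ij}(Ad)_i$, $A_{ij}(Ad)_j$ and $(A^3)_{ij}$. For the last one,

$$\mathbb E[(A^3)_{ij}\mid\mathcal O]-(p^3)_{ij}=\sum_k\mathrm{Cov}(A_{ik},(A^2)_{kj})+\sum_{kl}p_{ik}\mathrm{Cov}(A_{kl},A_{lj}).$$

Consequently $m\|\mathbb E[Q(A)\mid\mathcal O]-Q(p)\|_1\le3\Sigma_1+\Sigma_2$, where

$$\Sigma_1=\sum_{ijk}d_k|\mathrm{Cov}(A_{ij},A_{ik})|,\qquad \Sigma_2=\sum_{ijk}|\mathrm{Cov}(A_{ki},(A^2)_{kj})|.$$

We have $(A^2)_{kj}\le d_j$ and $\sum_{jk}(A^2)_{kj}=\varepsilon m^2$. Hence (C2) and Cauchy–Schwarz give

$$\sqrt{\theta_0}\,\langle\Sigma_1\rangle\le C\sum_{ik}d_k\sqrt{d_i\mathbb EA_{ik}}\le C\sqrt m\sum_kd_k^{3/2}\le Cm^2\sqrt\varepsilon,$$

$$\sqrt{\theta_0}\,\langle\Sigma_2\rangle\le C\sum_{jk}\sqrt{d_jd_k\,\mathbb E(A^2)_{kj}}\le Cm^2\sqrt\varepsilon.$$

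Therefore

$$\big\langle\|\mathbb E[Q(A)\mid\mathcal O]-Q(p)\|_1\big\rangle\le Cm\sqrt{\varepsilon/\theta_0}=Cm\theta_0.\tag{C3}$$

**Step 3: entropy balance.** Fix the locations, and let $\nu_t$ be the law of the reported string $y$. Holding the reading errors fixed in time does not change this law. Hence

$$\partial_tH=\frac1m\,\mathbb E\sum_{\text{valid swaps}}\log\frac{\nu_t(y)}{\nu_t(y')},$$

where $y'$ is $y$ with the readings of the four swapped pairs flipped. Flipping one bit changes $\log\nu_t$ by at most $\log(1/\xi)$.

Suppose a swap meets $k$ readings. Replace its logarithm by the sum of the $k$ logarithms obtained by flipping those readings separately. The error is zero for $k\le1$ and at most $2k\log(1/\xi)$ otherwise. Here $k$ is Poisson$(4\theta)$ and independent of the graph, so the total error is $O(\theta^2m\log m)$.

For a single reading $o$, the logarithm is $2y_o-1$ times the log-odds of $y_o=1$ given the other readings. By the Mecke formula, the expected sum over readings equals $\theta$ times the expected sum over pairs $e$ of the term for one added reading at $e$.

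For that added reading, the log-odds is $\log[\tilde p_e/(1-\tilde p_e)]$. Averaging over its error replaces $2y_o-1$ by $(1-2\xi)(2A_e-1)$. Finally, the flip rate of $e$ times $1-2A_e$ is its drift. Thus

$$\frac2\theta\,\partial_tH=-(1-2\xi)\,\mathbb E\sum_{ij}(Q(A)+Z)_{ij}\log\frac{\tilde p_{ij}}{1-\tilde p_{ij}}+O(\theta m\log m).$$

Each logarithm is determined by $\mathcal O$ and has modulus at most $6\log m$. Use (4), (C3) and $\|Q(p)-Q(\tilde p)\|_1\le8\xi N^4/m\le8$. We obtain

$$\dot\Phi\le-\tfrac12\langle D(\tilde p)\rangle/m+C\theta_0\log m.$$

By (C1), $z=\Phi/\lambda^2$ satisfies $\lambda^2\dot z\le-cz_+^{15}+C\theta_0\log m$. Above a sufficiently large constant multiple of $(\theta_0\log m)^{1/15}$, the right side is at most $-cz^{15}/2$. Integrating gives, for every initial value,

$$\Phi(t)\le C\lambda^2\Big[(\lambda^2/t)^{1/14}+(\theta_0\log m)^{1/15}\Big].\tag{C4}$$

**Step 4: observables.** Let $\zeta$ be the indicator that $\sum\psi_{ij}(A(t)-P^*)_{ij}\ge0$, and let $p^\zeta=\mathbb E[A(t)\mid\zeta]\in\mathcal P$. Conditioning on $\zeta$ and using subadditivity of entropy gives

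$$H\le\log2+\theta\sum_e\mathbb Eh(\tilde p^\zeta_e).$$

Also $h(\tilde p_e^\zeta)\le h(p_e^\zeta)+h(\xi)$, $N^2h(\xi)\le C$ and $1/\theta_0\le m\theta_0$. It follows that

$$\mathbb E[S(P^*)-S(p^\zeta)]\le m(\Phi+C\theta_0).$$

The sign of the observable is determined by $\zeta$. By (5),

$$\mathbb E\Big|\sum_{ij}\psi_{ij}(A(t)-P^*)_{ij}\Big|\le\mathbb E\|p^\zeta-P^*\|_1\le m\sqrt{2(\Phi+C\theta_0)}.$$

With (C4), this proves the bound for general couplings. The choice $\psi=ss^T$ gives (6).

For the deterministic claim, start (1) at $\tilde A(0)$ with an arbitrarily small $\xi>0$. The solution stays in the open cube, where $\dot S=D$. Theorem 1 and the same integration give

$$S(\tilde P^*)-S(P(t))\le Cm\lambda^2(\lambda^2/t)^{1/14}.$$

Let $\xi\to0$, use continuity in the initial condition, and apply (5). ∎
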